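# Uniform $L^2$ stability of non-degenerate Riemann patterns for scalar viscous conservation laws with general flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Kwon and Shim proved a viscosity-uniform $L^2$ estimate for large perturbations of a degenerate Oleinik shock attached to a rarefaction wave. They assume that the flux is close to $u^3$ and that the rarefaction strength $\delta$ is small, and their estimate has an additive error $\delta^{8/33}$. We prove the estimate for every $C^3$ flux and every non-degenerate Riemann pattern, with any number of shocks and rarefactions of any strength. The error becomes $\delta$, which is optimal, and it vanishes if the explicit composite wave is replaced by an exact solution. Every bounded $L^2$ perturbation decays in $L^2$, and integrable perturbations decay at the optimal rate $t^{-1/4}$. The main tool is a functional whose dissipation depends only on a small truncation of the perturbation.

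## 1. Introduction

### 1.1. Setting

Consider
$$u_t+f(u)_x=\nu u_{xx},\qquad u(0)=u_0,\qquad x\in\mathbb R,\tag{1.1}$$
with $f\in C^3(\mathbb R)$ and far-field states $u_-<u_+$. The case $u_->u_+$ follows by $u\mapsto-u$. Let $\bar u_0$ be the step function equal to $u_\pm$ for $\pm x>0$. We write $\|\cdot\|$ for the $L^2$ norm.

Let $g$ be the lower convex envelope of $f$ on $U=[u_-,u_+]$, and put $H=f-g\ge0$. The components $I_j=(a_j,b_j)$ of $\{H>0\}$ are the shocks of the Riemann solution. On $I_j$, the envelope agrees with an affine function $\ell_j$, whose slope $\sigma_j$ is the shock speed. The rarefaction waves fill
$$\mathcal R=U\setminus\bigcup_j\overline{I_j},\qquad\text{and we put}\qquad \delta=|\mathcal R|.$$
We assume that the pattern is non-degenerate.

**(N)** *There are finitely many intervals $I_1,\dots,I_N$, $N\ge0$, and their closures are disjoint. Moreover $f''>0$ at every zero of $H$, except possibly at an endpoint of some $I_j$ at which $f'\ne\sigma_j$.*

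An exceptional endpoint can only be $u_-$ or $u_+$. Each shock may be characteristic on one side, on both sides, or on neither. For $f=u^3$, (N) holds whenever $u_-\neq0$. For any flux, it holds for every shock that satisfies the strict Lax and Oleinik conditions. We do not treat patterns that violate (N).

Let $d(k)$ be the distance from $k$ to $\bigcup_j\partial I_j$, with $d\equiv1$ if $N=0$. By (N), there is $\Lambda\ge1$ such that:

- **(N1)** $|U|\le\Lambda$, and $|f''|,|f'''|\le\Lambda$ on $U+[-1,1]$.
- **(N2)** The lengths of the $I_j$ and the distances between them are at least $1/\Lambda$, and $H\ge d^2/\Lambda$ on each $I_j$.
- **(N3)** At each zero $k_0$ of $H$, either $f''(k_0)\ge1/\Lambda$, or $k_0\in\partial I_j$ for some $j$ and $|f'(k_0)-\sigma_j|\ge1/\Lambda$.

Let $m_j$ be the midpoint of $I_j$. Define the viscous profiles by $S_j'=H(S_j)$, $S_j(0)=m_j$. By (N2),
$$d(S_j(x))\le\Lambda/|x|.\tag{1.2}$$
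For $X\in\mathbb R^N$, the composite wave is
$$W^\nu(t,x;X)=u_-+\sum_{j=1}^N\Big[S_j\Big(\frac{x-\sigma_jt-X_j}{\nu}\Big)-a_j\Big]+\big|\{k\in\mathcal R:\ tf'(k)<x\}\big|.$$
It consists of shifted viscous shocks and unshifted inviscid fans. Put $W_0^\nu=W^\nu(0,\cdot\,;0)$. We define $W^0$ in the same way with sharp shocks, and we omit the superscript when $\nu=1$.

### 1.2. Previous results

Kang, Kwon and Shim [11, Theorem 1.1] treat one shock $(u_-,u_m)$ attached to one fan $(u_m,u_m+\delta)$. For $\nu=1$, $f$ a small $C^3$ perturbation of $u^3$, $\delta$ small, and $u_0-\tilde u(0)\in H^1$ of any size, they find a shift with
$$\sup_{t>0}\|u(t)-W(t;X(t))\|^2+\int_0^\infty|\dot X|^2dt\le C\big(\|u_0-\tilde u(0)\|^2+\delta^{8/33}\big).\tag{1.3}$$
Here $\tilde u(0)$ is a smoothing of $W_0$. To my knowledge this is the best large-perturbation $L^2$ estimate for a composite wave of (1.1). It does not give convergence as $t\to\infty$.

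For small perturbations, convergence was proved by Huang, Wang and Zhang [8] for $f=u^3$ and small $\delta$. An extension to more general fluxes is reported in [11, §1]. Eun, Han and Kim [5] treat the cubic flux with dispersion and allow $\delta\le\frac5{18}(u_m-u_-)$, again for small perturbations.

For a single viscous shock, $L^2$-type contraction under large perturbations is known for fluxes close to that of Burgers [13] and for weak shocks of convex fluxes [10, 12]. The papers [12, 13] also obtain the rate $t^{-1/4}$. Large shocks are treated in [15] for small perturbations and in [19] for certain polynomial fluxes. There are also obstructions. Unweighted $L^2$ contraction can fail for convex fluxes [13], and contraction with a weight of fixed shape can fail for large shocks [1]. For inviscid shocks, see Leger [17] (convex flux) and Cheng [4] (concave–convex flux).

Convergence to shocks and to systems of waves in other topologies is classical [6, 7, 9, 18]. That theory does not bound the solution in terms of the initial $L^2$ distance.

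### 1.3. New results

**Theorem 1.** *Assume (N). There is $C=C(\Lambda)$ with the following property. For every $\nu>0$ and every $u_0$ with $u_0-\bar u_0\in L^2\cap L^\infty$, there is $X\in C^1([0,\infty);\mathbb R^N)$ with $X(0)=0$ such that the solution of (1.1) satisfies*
$$\sup_{t\ge0}\|u(t)-W^\nu(t;X(t))\|^2+\int_0^\infty|\dot X|^2dt\le C\big(\|u_0-W_0^\nu\|^2+\nu\delta\big).\tag{1.4}$$
*Moreover $u(t)-W^\nu(t;X(t))\to0$ in $L^2\cap L^\infty$ as $t\to\infty$. If also $u_0-\bar u_0\in L^r$ with $1\le r<2$, then*
$$\|u(t)-W^\nu(t;X(t))\|=O\big(t^{-\frac12(\frac1r-\frac12)}\big).\tag{1.5}$$

The constant in (1.4) depends neither on $\|u_0\|_\infty$ nor on the growth of $f$.

By [11, Lemma 2.1], for fixed $u_m$ one value of $\Lambda$ serves all the fluxes of [11] and all $\delta$ in any bounded range. By [11, Lemma 2.3], $\|\tilde u(0)-W_0\|^2\le C\delta^2$. Hence Theorem 1 contains (1.3), with the same uniformity and with $\delta$ in place of $\delta^{8/33}$.

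The term $\nu\delta$ appears only because $W^\nu$ is not an exact solution. Take $\nu=1$. Call a Lipschitz function $V_0:\mathbb R\to U$ with $V_0(\pm\infty)=u_\pm$ a *$T$-profile* if
$$0\le V_0'-H(V_0)\le1/T\quad\text{a.e.}$$
Let $V$ be the solution of (1.1) with datum $V_0$.

We shift the shocks of $V$ separately, as follows. Put $\rho=1/(10\Lambda^2)$. Fix smooth cutoffs $0\le\zeta_j\le1$ with $\|\zeta_j\|_{C^2}\le C(\Lambda)$, equal to $1$ within distance $2\rho$ of $I_j$ and to $0$ beyond distance $3\rho$. Their supports are disjoint. Let $\chi_j=\zeta_j$ if $N\ge2$, and $\chi_1\equiv1$ if $N=1$. Define $V^X$ by
$$V^X\big(t,\;y+X\cdot\chi(V(t,y))\big)=V(t,y).\tag{1.6}$$
Section 2 shows that this is well defined for the shifts we use. For $N=1$ it is simply $V(t,x-X)$.

**Theorem 2.** *Assume (N) and $\nu=1$. There are $T_0$ and $C$, depending only on $\Lambda$, with the following property. Let $V_0$ be a $T$-profile with $T\ge T_0$, and let $u_0-V_0\in L^2\cap L^\infty$. Then there is a $C^1$ shift $X$ with $X(0)=0$ such that $v=V^{X(t)}$ satisfies:*

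*(a) $\displaystyle\sup_{t\geq 0}\|u(t)-v(t)\|^2+\int_0^\infty|\dot X|^2dt\le C\|u_0-V_0\|^2$.*

*(b) If $N\le1$, then $\int\eta^*(v,u)\,dx$ is nonincreasing in time. Here $\eta^*$ depends only on $f$ and $u_\pm$, and $C^{-1}(u-v)^2\le\eta^*(v,u)\le C(u-v)^2$.*

*(c) $\|u(t)-v(t)\|^2+|X(t)|^2/t\to0$ as $t\to\infty$. This quantity is $O(t^{-(1/r-1/2)})$ if $u_0-V_0\in L^r$ with $1\le r<2$.*

When $\delta=0$ we may take $V_0=S_1$. Thus every viscous shock satisfying (N), whatever its size and whatever the flux, is contractive up to a shift for a functional equivalent to the squared $L^2$ distance. This does not conflict with [1, 13], because $\eta^*$ is adapted to the shock and is not quadratic.

**Theorem 3 (optimality).** *Fix $f$ and $u_-<u_m$, and let $\nu=1$. Suppose that for $0<\delta\le\delta_1$ and $u_+=u_m+\delta$, the pattern has the single shock $(u_-,u_m)$ and satisfies (N1)–(N3) with a common $\Lambda$. For each $B_0$ there are $c,L>0$ such that, if $\|u_0\|_\infty+\|u_0-W_0\|\le B_0$, then*
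$$\sup_{t\le s\le2t}\ \inf_{X\in\mathbb R}\|u(s)-W(s;X)\|^2\ge c\,t^{-1/2}\qquad\text{for all }t\ge L\delta^{-2}.$$

So the rate $t^{-1/4}$ in (1.5) cannot be improved. Taking $t=L\delta^{-2}$ and $u_0=W_0$ or $u_0=\tilde u(0)$ shows that the additive error in (1.4) or (1.3) cannot be $o(\delta)$.

The last result extends [11, Theorem 1.4] to all patterns satisfying (N).

**Corollary 4.** *Assume (N). Let $u_0-\bar u_0\in L^2$, and let $u_0^\nu\in L^\infty$ satisfy $\|u_0^\nu-u_0\|\to0$ as $\nu\to0$. The corresponding solutions $u^\nu$ have subsequential weak limits in $L^2_{\rm loc}$. For each such limit $u$ there is a shift $X$ with $X(0)=0$ and*
$$\operatorname*{ess\,sup}_{t>0}\|u(t)-W^0(t;X(t))\|^2+\int_0^\infty|\dot X|^2dt\le C\|u_0-\bar u_0\|^2.$$
*In particular, this holds for the Kruzhkov solution when $u_0$ is bounded.*

### 1.4. Method

We average Kruzhkov's entropies [16] over the comparison functions $\Psi_s(v)$, $|s|\le\theta$. Here $\Psi_s$ is the flow of a vector field on state space that equals $H+\varepsilon$ on the shocks. For $\varepsilon=0$ this flow translates the profiles $S_j$, so all unfavourable terms are $O(\varepsilon)$. A Hardy inequality with any constant then suffices, whereas [11] needs a specific constant. Values of $u$ far from $v$ drop out of the dissipation exactly.

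Driving a shift by the gradient of the functional, and truncating large perturbations, are ideas of Kang and Vasseur [13, 14]. Section 5 uses the inverse-function description of Wasserstein distances, as in [2, 3].

## 2. Reference solutions

Unless stated otherwise, $\nu=1$, and $c,C>0$ depend only on $\Lambda$. Note that $N\le\Lambda^2$. Put $\tau=t+T$.

The envelope $g$ is $C^{1,1}$ on $U$, with $g''=f''\mathbf 1_{\mathcal R}$. Let $m=m_1$, or the midpoint of $U$ if $N=0$. After a Galilean change of frame, $g'(m)=0$. Then $|g'|\le\Lambda\delta$ and $|f'|\le C$ on $U$.

We use the following standard parabolic facts.

- Bounded data give a unique bounded solution. It is classical for $t>0$, obeys the maximum principle, and has bounded gradient for $t\ge1$.
- For a $T$-profile, $V(t,\pm\infty)=u_\pm$. The derivative $V_x$ is bounded on bounded time intervals and positive for $t>0$.
- If $u_0-V_0\in L^2\cap L^\infty$, then $V_x$, $V-V_0$ and $u-V$ belong to $C([0,\infty);L^2)$. The derivatives $\partial_t,\partial_x,\partial_x^2$ of $u$ and $V$ belong to $L^2((t_1,t_2)\times\mathbb R)$ for $0<t_1<t_2$.

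**Lemma 5.** *There are $A,T_1\ge1$, depending only on $\Lambda$, such that for every $T$-profile with $T\ge T_1$,*
$$0\le V_x-H(V)\le A/\tau .$$

*Proof.* Let $\mathcal L=\partial_t+f'(V)\partial_x-\partial_x^2$. Then $\mathcal LV=0$ and $\mathcal LV_x=-f''(V)V_x^2$. For $B(t,k)=H(k)+\bar q(t,k)$ with $\bar q$ smooth, the function $z=V_x-B(t,V)$ satisfies, almost everywhere,
$$\mathcal Lz-(B_{kk}-f'')(V_x+B)\,z=-B^2(g''-\bar q_{kk})-\bar q_t.\tag{2.1}$$
The coefficients are bounded on bounded time intervals, so the maximum principle applies. For $\bar q=0$ the right side is $-H^2g''=0$. This gives the lower bound.

For the upper bound, fix a smooth $\gamma\ge0$ with $\gamma(y)=0$ for $y\le-1$ and $\gamma(y)=2-(1+y)^{-1}$ for $y\ge0$. For $A_0\ge1$, put $h=(A_0/\tau)^{1/2}$ and
$$\bar q=h^2\Big[1+\mu\sum_j\Big(\gamma\Big(\frac{k-a_j}h\Big)+\gamma\Big(\frac{b_j-k}h\Big)\Big)\Big].$$
Choose $\mu=\mu(\Lambda)>0$ so that $|\bar q_{kk}|\le1/(2\Lambda)$. Since $\gamma$ and $y\gamma'$ are bounded,
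$$h^2\le\bar q\le Ch^2,\qquad|\bar q_t|\le Ch^4/A_0 .$$
Let $T\ge T_1:=A_0\Lambda^2$, so that $h\le1/\Lambda$.

On $\mathcal R$ we have $g''-\bar q_{kk}\ge1/(2\Lambda)$ and $B\ge h^2$. On $I_j$, every argument of $\gamma$ is either $\ge0$ or $\le-1$, so every summand is concave. Hence on $I_j$
$$g''-\bar q_{kk}\ge2\mu h^3(h+d)^{-3},\qquad B\ge c(h+d)^2 .$$
In both cases $B^2(g''-\bar q_{kk})\ge ch^4$, with $c$ independent of $A_0$. For large $A_0$ the right side of (2.1) is therefore nonpositive. Since $z(0)\le(1-A_0)/T\le0$, we get $z\le0$. ∎

For $t>0$, let $\xi(t,\cdot)$ be the inverse of $V(t,\cdot)$. Put $P(t,k)=V_x(t,\xi(t,k))$ and $q=P-H$. Then
$$\xi_k=1/P,\qquad\xi_t=f'-P_k=g'-q_k,\qquad0\le q\le A/\tau.\tag{2.2}$$

Let $\mathcal F\subset\mathcal R$ be the set of points of $U$ at distance at least $\rho$ from every $I_j$. On $U\setminus\mathcal F$ we have $\chi'=0$, and on $\mathcal F$ we have $P\le A/\tau$. So there is $c_*>0$ such that $|P\,X\cdot\chi'|\le\frac12$ whenever $|X|\le c_*\tau$. For such $X$, (1.6) defines an increasing function $V^X$ with inverse $\xi+X\cdot\chi$. Since $\partial_{X_j}V^X=-\chi_j(V^X)\,\partial_xV^X$ and $0\le\partial_xV^X\le C$,
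$$\|V^X(t)-V^{X'}(t)\|\le C|X-X'|\qquad(|X|,|X'|\le c_*\tau).\tag{2.3}$$

Let $X(t)$ be $C^1$ with $|X|\le c_*\tau$, and let $v=V^{X(t)}$. Then $1/v_x=1/P+X\cdot\chi'$ and $v_t=-v_x(\xi_t+\dot X\cdot\chi)$. By (2.2),
$$v_t+f(v)_x-v_{xx}=F:=-\dot X\cdot\chi(v)\,v_x+G_x,\tag{2.4}$$
where $G=P(t,v)-v_x=v_xP\,X\cdot\chi'(v)$. Furthermore,
$$v_x=H(v)+q(t,v)\ \text{ if }v\notin\mathcal F,\qquad v_x\le2A/\tau\ \text{ if }v\in\mathcal F.\tag{2.5}$$
Since $\int v_x\,dx=|U|$, it follows that
$$\|G\|^2\le C|X|^2\tau^{-3},\qquad\text{and }G=0\text{ if }N\le1.\tag{2.6}$$

## 3. The functional

### 3.1. Definition

For $0<\varepsilon\le1$, put
$$K_0=\sum_j\zeta_j\,(f-\ell_j)+1-\sum_j\zeta_j,\qquad K=K_0+\varepsilon.$$
Then $\|K\|_{C^2(\mathbb R)}\le C$. We have $K_0=H$ on each $I_j$, and $K''=f''$ within distance $2\rho$ of each $I_j$. Also $K_0\ge cd^2$ on $U$. On $I_j$ this is (N2). On a fan adjacent to $I_j$ it holds because $f-\ell_j$ has a double zero at the common endpoint and $f''\ge1/\Lambda$ on the fan.

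Let $\Psi_s$ be the flow of $\dot k=K(k)$, and let $J_s=\partial_k\Psi_s=\exp\int_0^sK'(\Psi_r)\,dr$. Then
$$K(\Psi_sk)=J_s(k)K(k),\qquad\partial_kJ_s=J_s\int_0^sJ_r\,K''(\Psi_r)\,dr.\tag{3.1}$$
Fix $\theta_0=\theta_0(\Lambda)>0$, independent of $\varepsilon$, such that $2\Lambda\theta_0\le c_*$ and
$$|\Psi_sk-k|\le\rho,\qquad\tfrac12\le J_s\le2\qquad\text{for }|s|\le\theta_0 .$$
For $k\in U$ and $|s|\le\theta_0$, we then have $\varepsilon/2\le\partial_s\Psi_sk\le C$.

For $0<\theta\le\theta_0$, $k\in U$ and $u\in\mathbb R$, define
$$\eta_\theta(k,u)=\int_0^\theta\big[(u-\Psi_sk)_++(\Psi_{-s}k-u)_+\big]\,ds.$$
Define $p=p(k,u)\in[-\theta,\theta]$ by $\Psi_pk=u$ if $\Psi_{-\theta}k\le u\le\Psi_\theta k$. Set $p=\theta$ above this range and $p=-\theta$ below it. Then $p$ is Lipschitz, and
$$\partial_u\eta_\theta=p,\qquad\partial_k\eta_\theta=-M,\qquad\text{where } M:=\int_0^pJ_s(k)\,ds.$$
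Below, $p$ and $M$ are evaluated at $(k,u)=(v(t,x),u(t,x))$, with $v$ as in (2.4) and $u$ as in Theorem 2. Both belong to $H^1(\mathbb R)$ for almost every $t$.

### 3.2. The dissipation identity

**Lemma 6.** *For almost every $t>0$,*
$$\frac d{dt}\int\eta_\theta(v,u)\,dx+\Gamma=\dot X\cdot Y+\int G\,M_x\,dx,$$
*where $Y_j=\int\chi_j(v)\,M\,v_x\,dx$ and*
$$\Gamma=\int K(\Psi_pv)\,p_x^2\,dx+\int v_x\int_0^p\!\!\int_0^sJ_s(v)J_r(v)\,\beta_r\,dr\,ds\,dx,$$
$$\beta_r=K(v)f''(\Psi_rv)-v_xK''(\Psi_rv).$$

*Proof.* Put $w=\Psi_pv$, so that $w_x=K(w)p_x+J_pv_x$. On the open set $\{|p|<\theta\}$ we have $w=u$. On its complement, $p_x=0$ almost everywhere. Therefore $p_x(u_x-f(u))=p_x(w_x-f(w))$ almost everywhere, and
$$pu_t=\big(p(u_x-f(u))\big)_x-K(w)p_x^2-J_pp_xv_x+f(w)p_x .$$
With $\Phi=\int_0^pf(\Psi_sv)\,ds$, the last term is
$$f(w)p_x=\Phi_x-v_x\int_0^pf'(\Psi_sv)J_s\,ds .$$
By (2.4),
$$-Mv_t=-(Mv_x)_x+J_pp_xv_x+v_x^2\int_0^p\partial_kJ_s\,ds+Mf'(v)v_x-MF .$$
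We add these identities. The terms $J_pp_xv_x$ cancel, and
$$\begin{aligned}\partial_t\eta_\theta+K(w)p_x^2&+v_x\int_0^p\Big[J_s\big(f'(\Psi_sv)-f'(v)\big)-v_x\partial_kJ_s\Big]ds\\&=-MF+\big(p(u_x-f(u))-Mv_x+\Phi\big)_x .\end{aligned}$$
By (3.1), the square bracket equals $J_s\int_0^sJ_r\beta_r\,dr$. The expression differentiated on the right tends to $0$ as $|x|\to\infty$. Integrating in $x$ and inserting $F$ gives the claim. ∎

### 3.3. Coercivity

**Lemma 7.** *There are $\varepsilon,T_2,c>0$, depending only on $\Lambda$, such that for $T\ge T_2$ and $0<\theta\le\theta_0$,*
$$\Gamma+|Y|^2\ge cD_\theta,\qquad\text{where } D_\theta:=\|p_x\|^2+\int p^2v_x\,dx+|Y|^2.$$

*Proof.* Until the last step, constants are independent of $\varepsilon$. We regard $p$ as a function of $k=v(t,x)$, so that $dk=v_x\,dx$. Put
$$\mathcal B=\Big\{k\in\bigcup_jI_j:\ f''(k)<\frac1{2\Lambda}\Big\},\qquad\mathcal Q=\sum_j\int_{I_j}H^2p_k^2\,dk+\int_{\mathcal R}d^2p^2\,dk .$$

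*Step 1: the unfavourable terms are $O(\varepsilon)$.* Take $T$ large, and in particular $A/T\le\varepsilon/2$. Note that $|f''(\Psi_rv)-f''(v)|\le\Lambda\rho=1/(10\Lambda)$.

If $v\in\mathcal F$, then $K(v)\ge c$ and $v_x\le2A/T$. Hence $\beta_r\ge cK(v)$ for large $T$.

If $v\notin\mathcal F$, then $K''(\Psi_rv)=f''(\Psi_rv)$, and (2.5) gives
$$\beta_r=(K_0-H+\varepsilon-q)\,f''(\Psi_rv).$$
The first factor is at least $K(v)/2$ when $v\in\mathcal R$. It lies in $[\varepsilon/2,\varepsilon]$ when $v\in I_j$. Altogether,
$$\beta_r\ge c(d^2+\varepsilon)\ \text{ on }\mathcal R,\qquad\beta_r\ge c\varepsilon\ \text{ on }I_j\setminus\mathcal B,\qquad\beta_r\ge-\Lambda\varepsilon\ \text{ on }\mathcal B .$$

For either sign of $p$, the inner double integral in $\Gamma$ integrates $\beta_r$ against a positive measure of mass between $p^2/8$ and $2p^2$. Also $K(\Psi_pv)\ge K(v)/2$, and $v_x\ge H(v)$ when $v\in I_j$. Therefore
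$$\Gamma\ge\frac\varepsilon2\|p_x\|^2+c_1\mathcal Q+c_1\varepsilon\int_Up^2dk-C_1\varepsilon\int_{\mathcal B}p^2dk.\tag{3.2}$$

*Step 2: a Poincaré inequality.* We show that for each $\kappa>0$,
$$\int_{\mathcal B}p^2dk\le\kappa\int_Up^2dk+C_\kappa(\mathcal Q+|Y|^2).\tag{3.3}$$
Let $p_j=p(m_j)$. For $0<s\le1/(4\Lambda)$, put $I_j^s=I_j\cap\{d\ge s\}$. By (N2) and the Cauchy–Schwarz inequality,
$$|p-p_j|^2\le C_s\mathcal Q\quad\text{on }I_j^s.\tag{3.4}$$

Consider the half of $I_j$ between $m_j$ and an endpoint $k_0$. By (N3) there are two cases.

- If $f''(k_0)\ge1/\Lambda$, then $d\ge1/(2\Lambda^2)$ on the part of $\mathcal B$ in this half. There (3.4) applies with $s=1/(4\Lambda^2)$.
- Otherwise $|f'(k_0)-\sigma_j|\ge1/\Lambda$. Then (N1) and (N2) give $H\ge cd$ on this half. We apply to $p-p_j$ Hardy's inequality $\int_0^l\varphi^2dy\le4\int_0^ly^2\varphi_y^2\,dy$, valid for bounded $\varphi$ with $\varphi(l)=0$.

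Together the two cases give
$$\int_{\mathcal B\cap I_j}(p-p_j)^2dk\le C\mathcal Q.\tag{3.5}$$

Write $M=\bar Jp$ with $\frac12\le\bar J\le2$. Then
$$Y_j=p_j\int_{I_j^s}\bar J\,dk+\int_{I_j^s}\bar J\,(p-p_j)\,dk+\int_{U\setminus I_j^s}\chi_j\bar Jp\,dk .$$
The first integral is at least $1/(4\Lambda)$, and the second is controlled by (3.4). Since $\chi_j$ vanishes on the other shocks, the third involves only two sets. One is $\mathcal R\cap\{d\ge s\}$, on which $\int p^2\le s^{-2}\mathcal Q$. The other is $\{d<s\}$, which has measure at most $4Ns$. Hence
$$p_j^2\le CY_j^2+C_s\mathcal Q+Cs\int_Up^2dk .$$
With (3.5) and $s$ small, this proves (3.3).

*Step 3: choice of constants.* Take $\kappa=c_1/(2C_1)$. Then fix $\varepsilon$ with $C_1C_\kappa\varepsilon\le\min(c_1,\frac12)$, and finally fix $T_2\ge T_1$ as required in Step 1. Inserting (3.3) into (3.2) proves the lemma. ∎

From now on $\varepsilon$ is fixed. Since $c|s|\le|\Psi_sk-k|\le C|s|$, we have, uniformly in $\theta\le\theta_0$,
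$$\eta_\theta(k,u)\asymp\min\{|u-k|^2,\ \theta|u-k|\},\qquad|p|\asymp\min\{|u-k|,\ \theta\}.\tag{3.6}$$
In particular $p^2\le C\eta_\theta$. Define
$$\eta^*(k,u)=\eta_{\theta_0}(k,u)+\operatorname{dist}(u,U)^2 .$$
Then $\eta^*(k,u)\asymp|u-k|^2$ on $U\times\mathbb R$. For the lower bound, use the first term when $|u-k|\le2\Lambda$ and the second term otherwise.

## 4. Proof of Theorem 2

Put
$$E=\|u_0-V_0\|^2,\qquad E_\theta=\int\min\{|u_0-V_0|^2,\ \theta|u_0-V_0|\}\,dx .$$

**The shift.** Fix $\theta\le\theta_0$. The vector $Y$ is a continuous function of $(t,X)$ on $\{t\ge0,\ |X|\le c_*\tau\}$, as one sees by substituting $x=y+X\cdot\chi(V(t,y))$. It satisfies $|Y|\le2\Lambda\theta\le c_*$. By Peano's theorem,
$$\dot X=-Y(t,X),\qquad X(0)=0$$
has a global $C^1$ solution $X^\theta$, and $|X^\theta|\le c_*t$. Denote the corresponding quantities by $v^\theta$, $p^\theta$ and $\mathcal E_\theta=\int\eta_\theta(v^\theta,u)\,dx$.

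**Parts (a) and (b).** We have $|M_x|\le2|p_x|+C|p|v_x$, so $\|M_x\|^2\le CD_\theta$. Also $|X^\theta(t)|^2\le t\int_0^tD_\theta$. Lemmas 6 and 7, Young's inequality and (2.6) give
$$\frac d{dt}\mathcal E_\theta+cD_\theta\le C\|G\|^2\le\frac C{\tau^2}\int_0^tD_\theta.\tag{4.1}$$
The integral of the right side over $(0,t)$ is at most $CT^{-1}\int_0^tD_\theta$. It is absorbed by the left side if $T\ge T_0$, with $T_0=T_0(\Lambda)\ge T_2$ large. Hence
$$\sup_t\mathcal E_\theta+\int_0^\infty D_\theta\,dt\le CE_\theta\qquad(0<\theta\le\theta_0).\tag{4.2}$$

Let $X,v,p,D$ correspond to $\theta=\theta_0$. The function $\operatorname{dist}(u,U)^2$ is a convex entropy, so its integral is nonincreasing. Adding it to (4.1) and using (4.2), we get for $0\le s\le t$
$$\|(u-v)(t)\|^2+\int_s^tD\le C\|(u-v)(s)\|^2+\frac{CE}{s+T}.\tag{4.3}$$
Taking $s=0$ proves (a). If $N\le1$ then $G=0$, which proves (b).

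**Part (c).** We claim that there are $C_2,c_2>0$ such that
$$\|(u-v)(t)\|^2\le C\Big(E_\theta+\frac Et\Big)\quad\text{whenever}\quad C_2E_\theta<\theta^2\sqrt t\ \text{ and }\ E_\theta+\frac Et\le c_2.\tag{4.4}$$

By (4.2) and Chebyshev's inequality, there is $s\in[t/2,t]$ with
$$D(s)\le CE/t,\qquad D_\theta(s)\le CE_\theta/t.$$
We work at this time $s$. For a suitable $C_2$,
$$\|p^\theta\|_\infty^2\le\|p^\theta\|\,\|p^\theta_x\|\le C_2E_\theta t^{-1/2}<\theta^2 .$$
So the truncation is inactive, and $|u-v^\theta|\le C|p^\theta|$ everywhere. Hence
$$\|u-v^\theta\|^2\le CE_\theta.\tag{4.5}$$

Next we compare the two shifts. Let $\Delta=X(s)-X^\theta(s)$. Where $v(x)$ lies in the middle half of $I_j$, we have $v^\theta(x-\Delta_j)=v(x)$. Since $v^\theta_x\ge H(v^\theta)$ when $v^\theta\in I_j$, at such points
$$c\min\{1,|\Delta_j|\}\le\min\{1,|v-v^\theta|\}\le C|p|+|u-v^\theta| .$$
We square and integrate against $v_x\,dx$ to get
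$$\min\{1,\Delta_j^2\}\le C(E/t+E_\theta).$$
If $c_2$ is small, this yields $|\Delta|^2\le C(E/t+E_\theta)$. By (2.3) and (4.5), $\|(u-v)(s)\|^2$ obeys the same bound. Now (4.3) gives (4.4).

By dominated convergence, $E_\theta\to0$ as $\theta\to0$. Letting $t\to\infty$ and then $\theta\to0$ in (4.4) gives $\|u-v\|\to0$. Also $|X(t)|^2/t\to0$, because $\dot X\in L^2$.

Suppose now that $0<n:=\|u_0-V_0\|_{L^r}^r<\infty$, and put $\alpha=\frac1r-\frac12\in(0,\frac12]$. Then $E_\theta\le n\theta^{2-r}$. For large $t$, choose $\theta^r=2C_2n\,t^{-1/2}$ in (4.4). This gives $\|(u-v)(t)\|^2=O(t^{-\alpha})$.

By (4.3), $\int_t^{2t}|\dot X|^2=O(t^{-\alpha})$. So $X$ varies by $O(t^{(1-\alpha)/2})$ on $[t,2t]$. Summing over dyadic intervals gives $|X(t)|^2/t=O(t^{-\alpha})$. ∎

## 5. Comparison with the explicit wave

Let $T$ be finite with $T_0\le T\le\max\{T_0,\delta^{-2}\}$. Then $\delta\sqrt T\le C$. If $N\ge2$, then $\delta\ge1/\Lambda$, so $T\le C$.

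Let $V_0$ be the inverse of
$$\xi(0,k)=\int_m^k\frac{dk'}{H(k')+1/T},\qquad k\in U,\tag{5.1}$$
extended by the constants $u_\pm$. It is a $T$-profile, and $V_0-\bar u_0$ has compact support.

**Lemma 8.** *There is $Z\in C^1([0,\infty);\mathbb R^N)$ with $Z(0)=0$ and $|\dot Z|\le C/\tau$ such that, for $t\ge0$ and $|X|\le c_*\tau$,*
$$\|V^X(t)-W(t;X+Z(t))\|^2\le C\tau^{-1/2}+C|X|^2/\tau .$$

*Proof.* *Step 1: the inverse function.* Let $\psi=\xi-\tau g'$. We show that
$$\int_U\psi^2dk\le C\sqrt\tau.\tag{5.2}$$

At $t=0$ this is clear if $N\ge2$, since then $T\le C$. If $N\le1$, then (5.1) and (N2) give $|\psi|\le C\min\{\sqrt T,1/d\}$ on $I_1$. On $\mathcal R$ they give $|\psi|\le C(\sqrt T+\delta T)\le C\sqrt T$. As $|\mathcal R|\le CT^{-1/2}$, (5.2) follows at $t=0$.

Since $V_0'$ has compact support and $\mathcal LV_x\le CV_x$, comparison gives $V_x\le C'e^{C't-|x|}$, with $C'$ depending on $T$. So $\psi$ grows at most logarithmically as $k\to u_\pm$, locally uniformly in $t$. Likewise $q\psi$ is bounded on bounded time intervals, and it tends to $0$ as $k\to u_\pm$ when $t>0$. By (2.2), $\psi_t=-q_k$. We may therefore integrate by parts:
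$$\frac12\frac d{dt}\int_U\psi^2dk=\int_Uq\,\psi_k\,dk .$$

On $I_j$ we have
$$q\psi_k=\frac q{H+q}\le\min\Big\{1,\frac C{\tau d^2}\Big\},\qquad\text{so}\qquad\int_{I_j}\frac q{H+q}\,dk\le C\tau^{-1/2}.\tag{5.3}$$

On $\mathcal R$ we have $\psi_k=1/q-\tau f''$. Hence
$$q\psi_k=1-\tau f''q\le1,\qquad q\psi_k=\frac{\psi_k-q\psi_k^2}{\tau f''}\le\frac{\psi_k}{\tau f''}.$$
Let $\omega=\min\{1,(\sqrt\tau\operatorname{dist}(k,\mathbb R\setminus\mathcal R)-1)_+\}$. We combine the two bounds with weights $1-\omega$ and $\omega$, and integrate by parts:
$$\int_{\mathcal R}q\psi_k\le\int_{\mathcal R}(1-\omega)-\frac1\tau\int_{\mathcal R}\Big(\frac\omega{f''}\Big)_k\psi\le C\tau^{-1/2}+C\tau^{-3/4}\Big(\int_U\psi^2\Big)^{1/2}.$$
By Young's inequality,
$$\frac d{dt}\int_U\psi^2\le C\tau^{-1/2}+\frac1{4\tau}\int_U\psi^2.$$
Multiplying by $\tau^{-1/4}$ and integrating gives (5.2).

*Step 2: decomposition by values.* For an interval $I$ with endpoints $a<b$, write $[w]_I=\max\{a,\min\{w,b\}\}$. Then
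$$V^X-u_-=\sum_I\big([V^X]_I-\inf I\big),$$
where $I$ runs over the shocks and the components of $\mathcal R$. It suffices to compare each summand with the corresponding wave in $W$.

Let $w_1,w_2$ be nondecreasing functions from $a$ to $b$, and let $\Omega$ be the region between their graphs. Then
$$\frac12\|w_1-w_2\|^2=\iint_\Omega|k-w_1(x)|\,dx\,dk.\tag{5.4}$$
The section of $\Omega$ at height $k$ is the interval between $w_1^{-1}(k)$ and $w_2^{-1}(k)$.

*Step 3: fans.* Let $I$ be a component of $\mathcal R$, and let $R_I(t)$ be the fan whose inverse on $I$ is $tf'$. The function $w_1=R_I(\tau)$ has Lipschitz constant at most $\Lambda/\tau$. So (5.4) gives
$$\|R_I(\tau)-[V^X]_I\|^2\le\frac C\tau\int_I(\psi+X\cdot\chi)^2dk\le C\tau^{-1/2}+\frac{C|X|^2}\tau,$$
$$\|R_I(\tau)-R_I(t)\|^2\le\frac C\tau\int_I(Tg')^2dk\le\frac{CT^2\delta^3}\tau\le C\tau^{-1/2}.$$

*Step 4: shocks.* Let $y_j(t)=\xi(t,m_j)$, and put $\psi_j=\xi-y_j-S_j^{-1}$ on $I_j$. Then $\psi_j(m_j)=0$ and
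$$\partial_k\psi_j=-\frac q{H(H+q)}\le0 .$$
Apply (5.4) to $w_1=[V]_{I_j}$ and $w_2=S_j(\cdot-y_j)$. By the sign of $\partial_k\psi_j$, on $\Omega$ the value $w_1(x)$ lies between $k$ and the endpoint of $I_j$ nearest to $k$. Thus $|k-w_1(x)|\le d(k)$. By Fubini's theorem, (N2) and (5.3),
$$\|[V]_{I_j}-S_j(\cdot-y_j)\|^2\le2\int_{I_j}d\,|\psi_j|\,dk=\int_{I_j}\frac{d^2}H\,\frac q{H+q}\,dk\le C\tau^{-1/2}.$$

It remains to regularize $y_j$. Let $\omega_j$ be a smooth probability density supported in the middle half of $I_j$, with $|\omega_j'|\le C$. Put
$$\tilde Z_j(t)=\int\omega_j\,(\xi-S_j^{-1})\,dk-\sigma_jt .$$
Then $|\tilde Z_j+\sigma_jt-y_j|=|\int\omega_j\psi_j\,dk|\le C/\tau$. By (2.2),
$$\frac d{dt}\tilde Z_j=\int\omega_j'\,q\,dk=\int\omega_j'(V)\big(V_x-H(V)\big)V_x\,dx .$$
This is continuous on $[0,\infty)$ and bounded by $C/\tau$. Also $|\tilde Z_j(0)|\le C/T$, because $y_1(0)=0$, and $T\le C$ when $N\ge2$.

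Set $Z_j=\tilde Z_j-e^{-t}\tilde Z_j(0)$. Since $e^{-t}/T\le1/\tau$, we have
$$Z_j(0)=0,\qquad |\dot Z_j|+|Z_j+\sigma_jt-y_j|\le C/\tau.$$
Finally, $[V^X]_{I_j}=[V]_{I_j}(\cdot-X_j)$ and $\|S_j'\|\le C$. Hence
$$\|[V^X]_{I_j}-S_j(\cdot-\sigma_jt-X_j-Z_j)\|^2\le C\tau^{-1/2}.$$
Summing over the waves proves the lemma. ∎

**Proof of Theorem 1.** The scaling $u(t,x)\mapsto u(t/\nu,x/\nu)$, $X(t)\mapsto\nu X(t/\nu)$ multiplies squared $L^2$ norms and $\int|\dot X|^2$ by $\nu$. So we may take $\nu=1$.

Let $E_*=\|u_0-W_0\|^2+\delta$, which is finite by (1.2). If $E_*=0$, then $u$ is a travelling wave and we take $X=0$. Otherwise let $T=\max\{T_0,E_*^{-2}\}$, so that $T^{-1/2}\le E_*$, and define $V_0$ by (5.1). Lemma 8 at $t=0$ gives $\|u_0-V_0\|^2\le CE_*$.

Let $X$ be the shift of Theorem 2. By Lemma 8,
$$\|u(t)-W(t;X+Z)\|^2\le2\|u(t)-V^{X}(t)\|^2+C\tau^{-1/2}+C|X(t)|^2/\tau .$$
We have $|X(t)|^2/\tau\le\int_0^\infty|\dot X|^2$ and $\int_0^\infty|\dot Z|^2\le C/T\le CE_*$. So Theorem 2(a) gives (1.4) with the shift $X+Z$.

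Theorem 2(c) gives convergence in $L^2$. It also gives (1.5), because $V_0-\bar u_0\in L^r$ and $\frac1r-\frac12\le\frac12$. Convergence in $L^\infty$ follows because $u_x$ and $W_x$ are bounded for $t\ge1$. ∎

**Proof of Corollary 4.** By (1.2), $\|W^\nu(t;X)-W^0(t;X)\|^2\le C\nu$. Hence (1.4) gives shifts $X^\nu$ with
$$\sup_t\|u^\nu(t)-W^0(t;X^\nu(t))\|^2+\int_0^\infty|\dot X^\nu|^2dt\le C\big(\|u_0^\nu-\bar u_0\|^2+\nu\big).$$
So $u^\nu$ is bounded in $L^2_{\rm loc}$. Given a weakly convergent subsequence, extract a further one along which $X^\nu\to X$ locally uniformly and $\dot X^\nu\rightharpoonup\dot X$ in $L^2$. We have $\|W^0(t;X^\nu)-W^0(t;X)\|^2\le C|X^\nu-X|$. Weak lower semicontinuity now gives the estimate. For bounded $u_0$ and $u_0^\nu=u_0$, the limit is the entropy solution [16]. ∎

## 6. Proof of Theorem 3

The idea is that $W$ has a corner at the right edge of the fan, and a viscous solution cannot follow that corner on the diffusive scale.

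Normalize $\sigma_1=0$. Constants may now depend on $f$ and $B_0$. Suppose the theorem fails. Then there are $\delta_n$, solutions $u_n$, times $t_n$ with $t_n\delta_n^2\to\infty$, and numbers $X_n(s)$ such that
$$\sqrt{t_n}\sup_{t_n\le s\le2t_n}\|u_n(s)-W_n(s;X_n(s))\|^2\to0.\tag{6.1}$$
Here $W_n$ is the composite wave with right state $k_n=u_m+\delta_n$.

By (1.4), $u_n(s)$ is within bounded $L^2$ distance of $W_n(s;X)$ for some $|X|\le C\sqrt s$. Since $\|S_1(\cdot-h)-S_1\|\to\infty$ as $|h|\to\infty$, it follows that $|X_n(s)|\le C\sqrt{t_n}$.

Let $\lambda_n=f'(k_n)\ge\delta_n/\Lambda$, so that $\lambda_n\sqrt{t_n}\to\infty$. Passing to a subsequence, $f''(k_n)\to\kappa>0$. For $1\le s\le2$, put
$$w_n(s,y)=\sqrt{t_n}\,\Big(u_n\big(t_ns,\ \lambda_nt_ns+\sqrt{t_n}\,y\big)-k_n\Big).$$
This rescaling multiplies squared $L^2$ distances by $\sqrt{t_n}$.

Apply the same rescaling to $W_n$. By (1.2), the shock contributes $O(1/(\lambda_n\sqrt{t_n}))$ on bounded sets of $y$. The rescaled fan has width $\lambda_n\sqrt{t_n}\,s\to\infty$, and it converges locally uniformly to
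$$w(s,y)=\frac{\min\{y,0\}}{\kappa s}.$$
By (6.1), $w_n\to w$ in $L^2_{\rm loc}([1,2]\times\mathbb R)$.

The function $w_n$ solves $\partial_sw_n+\partial_yf_n(w_n)=\partial_y^2w_n$, where
$$f_n(z)=t_n\big[f(k_n+z/\sqrt{t_n})-f(k_n)-\lambda_nz/\sqrt{t_n}\big].$$
We have $f_n(z)\to\kappa z^2/2$ locally uniformly. Also $|f_n(w_n)|\le Cw_n^2$, because $|u_n|\le B_0$. Hence $f_n(w_n)\to\kappa w^2/2$ in $L^1_{\rm loc}$, and
$$w_s+(\kappa w^2/2)_y=w_{yy}$$
in the sense of distributions. The left side is zero, while the right side is a nonzero measure carried by $\{y=0\}$. This is a contradiction. ∎

## References

1. P. Blochas, J. Cheng, *Viscous destabilization for large shocks of conservation laws*, arXiv:2501.01537.
2. F. Bolley, Y. Brenier, G. Loeper, *Contractive metrics for scalar conservation laws*, J. Hyperbolic Differ. Equ. 2 (2005).
3. J. A. Carrillo, M. Di Francesco, C. Lattanzio, *Contractivity of Wasserstein metrics and asymptotic profiles for scalar conservation laws*, J. Differential Equations 231 (2006).
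4. J. Cheng, *$L^2$-stability & minimal entropy conditions for scalar conservation laws with concave-convex fluxes*, arXiv:2411.03578.
5. N. Eun, S. Han, J. Kim, *Large-time behavior towards composite waves of degenerate shock and rarefaction wave for modified KdV–Burgers equation*, arXiv:2609.20591.
6. H. Freistühler, D. Serre, *$L^1$ stability of shock waves in scalar viscous conservation laws*, Comm. Pure Appl. Math. 51 (1998).
7. G. M. Henkin, A. A. Shananin, *Asymptotic behavior of solutions of the Cauchy problem for Burgers type equations*, J. Math. Pures Appl. 83 (2004).
8. F. Huang, Y. Wang, J. Zhang, *Time-asymptotic stability of composite waves of degenerate Oleinik shock and rarefaction for non-convex conservation laws*, Math. Ann. (2025).
9. A. M. Il'in, O. A. Oleinik, *Asymptotic behavior of solutions of the Cauchy problem for some quasi-linear equations for large values of the time*, Mat. Sb. 51(93) (1960).
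10. M.-J. Kang, *$L^2$-type contraction for shocks of scalar viscous conservation laws with strictly convex flux*, J. Math. Pures Appl. 145 (2021).
11. M.-J. Kang, B. Kwon, W. Shim, *Uniform stability of degenerate Oleinik shock and rarefaction waves under large perturbations*, arXiv:2609.26351.
12. M.-J. Kang, H. Oh, *Decay of large solutions around shocks to multi-D viscous conservation law with strictly convex flux*, arXiv:2501.04311.
13. M.-J. Kang, A. Vasseur, *$L^2$-contraction for shock waves of scalar viscous conservation laws*, Ann. Inst. H. Poincaré C 34 (2017).
14. M.-J. Kang, A. Vasseur, *Contraction property for large perturbations of shocks of the barotropic Navier–Stokes system*, J. Eur. Math. Soc. 23 (2021).
15. M.-J. Kang, A. Vasseur, Y. Wang, *$L^2$-contraction of large planar shock waves for multi-dimensional scalar viscous conservation laws*, arXiv:1609.01825.
16. S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Mat. Sb. 81(123) (1970).
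17. N. Leger, *$L^2$ stability estimates for shock solutions of scalar conservation laws using the relative entropy method*, Arch. Ration. Mech. Anal. 199 (2011).
18. M. Mejai, V. Volpert, *Convergence to systems of waves for viscous scalar conservation laws*, Asymptot. Anal. 20 (1999).
19. A. Vasseur, Y. Wang, J. Zhang, *$L^2$-contraction and asymptotic stability of large shock for scalar viscous conservation laws*, arXiv:2509.02965.
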